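\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lmin}{\lambda_{\min}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asum}[thm]{Assumption}

\title[Failure of Landau's law]{Failure of Landau's law for entropy solutions of the compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressible Euler equations, Landau's law, Entropy solution, Convex integration}
\subjclass[2020]{35Q31, 35L65, 35B40, 35A02}

\begin{document}

\begin{abstract}
Landau's law predicts that a localized disturbance of a three-dimensional gas decays and that its front stays within $O(\sqrt{\log t})$ of the sound cone. We prove that the entropy condition does not enforce this law, even to leading order. For a monatomic gas and any supersonic speed $V$, there are smooth compactly supported data of arbitrarily small amplitude with infinitely many global bounded entropy solutions whose front is at $Vt+O(1)$. The solutions conserve energy locally, and almost all of the energy can be made to travel at speeds near $V$. The proof combines overturned sound waves, a supersolution of a nonlinear wave equation, and convex integration.
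\end{abstract}

\maketitle

\section{Introduction}
Let $p(\rho)=\frac35\rho^{5/3}$. We study the Cauchy problem for a monatomic gas,
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\pa_t\rho+\dv(\rho u)=0,\quad \pa_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=0,&& t>0,\ x\in\R^3,\\
&(\rho,u)(0,x)=(\rho_0,u_0)(x),
\end{aligned}\right.
\end{equation}
where $(\rho_0-1,u_0)$ is smooth and compactly supported. The rest state $(1,0)$ has sound speed $1$. After a singularity has formed, one considers bounded weak solutions with
\begin{equation}\label{energy}
\pa_t\Big(\frac12\rho|u|^2+\frac32p\Big)+\dv\Big(\Big(\frac12\rho|u|^2+\frac52p\Big)u\Big)\le0 .
\end{equation}
The front $L(t)$ is the least radius outside which the gas is at rest at time $t$.

Formally, a weak outgoing wave has the form $r^{-1}v(\log t,r-t)$, where $r=|x|$ and $v$ solves Burgers' equation. Entropy solutions of that equation tend to $N$-waves. This leads to the law of Landau \cite{Lan} and Whitham \cite{Whi},
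\begin{equation}\label{landau}
L(t)-t\sim\sqrt{\log t},\qquad \|u(t)\|_{L^\infty}\sim\frac1{t\sqrt{\log t}} .
\end{equation}

In one dimension, convergence to $N$-waves is classical for small solutions of bounded variation; see Lax \cite{Lax} and Liu \cite{Liu}. In three dimensions, Sideris \cite{Sid85} proved that smooth solutions break down under a sign condition. Klainerman--Wang--Yang--Yu \cite{KWYY} proved breakdown for all small irrotational disturbances. Ginsberg--Rodnianski \cite{GR} established \eqref{landau} for potential flow with two shocks, starting at a late time near an $N$-wave. They describe the corresponding statement for general solutions as out of reach.

For arbitrary entropy solutions, the closest result is due to Sideris \cite{Sid26}. Using averages over planes, he showed that under a sign condition on the data the front must leave the sound cone. He also proved
\begin{equation}\label{sid}
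L(t)\le L(0)+(1+C\mathfrak m)t,\qquad \mathfrak m=\|\rho^{-1}(\rho-1)\|_{L^\infty_{t,x}}+\|u\|_{L^\infty_{t,x}},
\end{equation}
which quantifies the relative entropy argument in \cite{Daf}. A wide gap separates \eqref{sid} from \eqref{landau}. To our knowledge, it was not known whether $L(t)/t\to1$ for every entropy solution with smooth localized data.

Entropy solutions are not unique, as De Lellis--Sz\'ekelyhidi \cite{DS10} and Chiodaroli--De Lellis--Kreml \cite{CDK} showed. Chiodaroli--Kreml--M\'acha--Schwarzacher \cite{CKMS} obtained non-uniqueness from a smooth planar compression wave in two dimensions. Boutros--Markfelder \cite{BM} obtained infinitely many global solutions for a dense set of data. These works do not concern the motion of a localized disturbance at large times.

We show here that $L(t)/t$ need not tend to $1$. It can tend to any $V>1$, so the linear growth of $L(t)-t$ allowed by \eqref{sid} does occur.

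\section{Preliminaries and main results}
Write $w=(\sigma,m)=(\rho-1,\rho u)$ and
\[
T(w)=\frac{m\otimes m}{\rho}+\big(p(\rho)-p(1)-\sigma\big)I,\qquad
G(w)=\Big(\frac{|m|^2}{2\rho^2}+\frac32(\rho^{2/3}-1)\Big)m .
\]
Here $T$ is Lighthill's tensor \cite{Lig}. Both $T$ and $G$ vanish to second order at $w=0$, and $w\mapsto T(w)\xi\cdot\xi$ is convex for each $\xi$. Because the adiabatic exponent is $5/3$, the relative energy density is $e(w)=\frac12\tr T(w)$.

\begin{asum}\label{asum}
We fix $V>1$ and a profile $\phi(x)=\phi_0(x)(V^2-|x|^2)_+^6$, where $\phi_0\in C^\infty(\R^3)$ is radial and positive and $\int\phi\,dx=1$. We put $V_1=(1+V)/2$.
\end{asum}

\begin{defn}[Entropy solution]
An entropy solution is a pair $(\rho,u)$ with $\rho,\rho^{-1},u\in L^\infty((0,\infty)\times\R^3)$ and $\rho>0$ that satisfies \eqref{euler} and \eqref{energy} weakly, including the initial data. It is conservative if equality holds in \eqref{energy}.
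\end{defn}

Statements as $t\to\infty$ are understood outside a null set of times.

\begin{thm}[Prescribed energy distribution]\label{thm1}
Under Assumption \ref{asum}, there are nonzero radial data $(\rho_0-1,u_0)\in C_c^\infty(\{|x|<1\})$, of arbitrarily small supremum norm, with infinitely many conservative entropy solutions such that, as $t\to\infty$,
\begin{gather}
L(t)=Vt+O(1),\label{main1}\\
\int e(w(t,x))\,\psi\Big(\frac xt\Big)dx\longrightarrow\int e(w(0,x))\,dx\int\phi\psi\,dx\quad\text{for all }\psi\in C(\R^3).\label{main2}
\end{gather}
\end{thm}

\begin{thm}[One datum, all speeds]\label{thm2}
The data in Theorem \ref{thm1} can be chosen so that, for every $V'>V$, they also have infinitely many conservative entropy solutions with $L(t)=V't+O(1)$.
\end{thm}

\begin{rem}
Concentrating $\phi$ near $|x|=V$ sends any fraction less than one of the energy at speeds near $V$. By \eqref{sid}, applied from a late time, the solutions do not decay in $L^\infty$. Thus both parts of \eqref{landau} fail. A dilation of $(t,x)$ makes the data small in any given $C^k$ norm, at the cost of a larger support. Being conservative, the solutions also solve the full Euler system with constant specific entropy.
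\end{rem}

\begin{rem}
Our data oscillate rapidly and are not small multiples of one fixed profile. The solutions come from convex integration, and they are not claimed to be radial, irrotational or piecewise smooth. The theorems leave open the validity of \eqref{landau} in those classes and for vanishing viscosity limits. Other adiabatic exponents are not treated.
\end{rem}

\section{Three lemmas on subsolutions}
Conservative solutions are those for which $(S,Q)=(T(w),G(w))$ solves the linear system
\begin{equation}\label{lin}
\pa_t\sigma+\dv m=0,\qquad \pa_tm+\nabla\sigma+\dv S=0,\qquad \tfrac12\pa_t\tr S+\dv Q=0 .
\end{equation}

\begin{defn}[Subsolution]
A subsolution is a bounded continuous distributional solution $(w,S,Q)$ of \eqref{lin}, with $S$ symmetric and $|w|\le1/2$, such that $R=S-T(w)$ satisfies
\begin{equation}\label{sub}
|R|+|Q-G(w)|\le C\lmin(R)
\end{equation}
everywhere, for some constant $C>0$. Here $\lmin$ is the least eigenvalue.
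\end{defn}

At each point, either $R>0$, or $S=T(w)$ and $Q=G(w)$.

We use two elementary devices. Let $\Box=\pa_t^2-\Delta$. For any $C^2$ function $U$, the fields
\[
w[U]=(\Delta U,-\nabla\pa_tU),\qquad S=(\Box U)I
\]
solve the first two equations of \eqref{lin}. Next, let $f$ be continuous, radial, of mean zero, and supported in a ball of radius $\varrho$ about the origin. Then
\[
\mathcal Jf=\frac{x}{r^3}\int_0^rf(z)z^2dz=-\frac{x}{r^3}\int_r^\infty f(z)z^2dz
\]
is continuous and supported in that ball, with $\dv\mathcal Jf=f$ and $|\mathcal Jf|\le\varrho\sup|f|$.

\subsection{Lemma for the convex integration}
\begin{lem}\label{lemA}
Let $(w,S,Q)$ be a subsolution on $[0,\infty)\times\R^3$ with $R\not\equiv0$. There are infinitely many bounded $\tilde w=(\sigma,\tilde m)$ such that $(\tilde w,T(\tilde w),G(\tilde w))$ solves \eqref{lin}, $\tilde w=w$ a.e.\ on $\{R=0\}$, and
\begin{equation}\label{cube}
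\int_{\mathcal Q}e(\tilde w)\,dx=\frac12\int_{\mathcal Q}\tr S\,dx
\end{equation}
for a.e.\ $t$ and every open unit lattice cube $\mathcal Q$.
\end{lem}

The method is that of De Lellis--Sz\'ekelyhidi \cite{DS09}. The energy flux was added to the unknowns by Gebhard--Kolumb\'an \cite{GK} and Markfelder \cite{Mar}. We prove the version needed here.

\begin{proof}
For $y=(t,x)$ and a large constant $\Lambda$, let
\[
K_y=\big\{(n,T(\sigma(y),n),G(\sigma(y),n)):|n|\le\Lambda\big\}\subset\R^{12}.
\]
This is the image of a fixed set under an invertible affine map that depends continuously on $y$. Let $\mathcal U_y$ be the interior of its convex hull.

\emph{Step 1 (The convex hull).}
We claim that $(m,S,Q)(y)\in\mathcal U_y$ wherever $R>0$. Let $X$ be a random vector with mean zero. The expectation of the point of $K_y$ with $n=m+X$ equals $(m,S,Q)$ exactly when
\[
\mathbb E\,X\otimes X=\rho R,\qquad
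\mathbb E|X|^2X=f:=2\rho^2(Q-G(w))-\rho(\tr R)m-2\rho Rm .
\]
Put $\lambda=\lmin(\rho R)$ and write $f=|f|\omega$ with $|\omega|=1$. By \eqref{sub}, $|f|\le C\lambda$. Choose $a,b>0$ with $ab=\lambda$ and $a-b=2|f|/\lambda$; these are uniformly bounded. The centred law on $\{a\omega,-b\omega\}$ has covariance $\lambda\,\omega\otimes\omega$ and third moment $2f$. Mix it, with equal weights, with a symmetric six-point law of covariance $2\rho R-\lambda\,\omega\otimes\omega>0$. This gives a uniformly bounded $X$ as required. The same construction applies to all nearby triples if the constants are doubled. The claim follows for $\Lambda$ large.

\emph{Step 2 (Plane waves).}
Let $(\hat m,\hat S,\hat Q)$ be the difference of two points of $K_y$ with momenta $n_1\ne n_2$. Choose a unit vector $\xi\perp\hat m$ and put $\tau=-n_1\cdot\xi/\rho=-n_2\cdot\xi/\rho$. Then
\begin{equation}\label{cone}
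\xi\cdot\hat m=0,\qquad \tau\hat m+\hat S\xi=0,\qquad \tfrac12\tau\tr\hat S+\hat Q\cdot\xi=0 .
\end{equation}
Let $\mathbb P=\Delta I-\nabla\otimes\nabla$. For a test function $\psi$, set
\begin{gather*}
S'=\mathbb P\hat S\mathbb P\psi-\pa_t(\nabla\otimes\mathbb P\hat m+\mathbb P\hat m\otimes\nabla)\psi,\\
Z[\psi]=\big(\Delta^2\mathbb P\hat m\psi,\ \Delta S',\ \Delta^2\mathbb P\hat Q\psi-\tfrac12\pa_t\nabla\tr S'\big).
\end{gather*}
Since $\dv\mathbb P=0$, the field $Z[\psi]$ solves \eqref{lin} with $\sigma=0$. The operator $Z$ is homogeneous of order six. By \eqref{cone}, its symbol at $(\tau,\xi)$ is $(\hat m,\hat S,\hat Q)$. So for any cutoff $\chi$,
\begin{equation}\label{pw}
Z\big[-k^{-6}\chi\sin k(\tau t+\xi\cdot x)\big]=(\hat m,\hat S,\hat Q)\,\chi\sin k(\tau t+\xi\cdot x)+O(k^{-1}).
\end{equation}

\emph{Step 3 (Baire category).}
Work separately in each nonempty set $\Omega=\{R>0\}\cap((j,j+1)\times\mathcal Q)$, $j\in\mathbb N_0$. Let $X_0$ consist of the fields $z$ with $z(y)\in\mathcal U_y$ on $\Omega$ that differ from $(m,S,Q)$ by a $C_c^\infty(\Omega)$ solution of \eqref{lin} with $\sigma=0$. For $z=(m',S'',Q')$, put $D(z)=\tr(S''-T(\sigma,m'))$.

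Let $z\in X_0$ and $y\in\Omega$. Write $z(y)=\sum_{i\le13}\lambda_iz_i$ as a convex combination of points of $K_y$, with momenta $n_i$. Then
\[
D(z)=\rho^{-1}\sum_{i<j}\lambda_i\lambda_j|n_i-n_j|^2 .
\]
For the largest term, let $\hat z=\frac12\lambda_i\lambda_j(z_i-z_j)$. Then $|\hat z|\ge cD(z)$, and the segment $z(y)+[-1,1]\hat z$ lies in $\mathcal U_y$. The inclusion persists near $y$. Adding the waves \eqref{pw} on finitely many disjoint small balls, we obtain $z_k\in X_0$ with
\begin{equation}\label{pert}
z_k\rightharpoonup z,\qquad \liminf_{k\to\infty}\|z_k-z\|_{L^2}^2\ge c\int_\Omega D(z)^2 .
\end{equation}

The weak $L^2$ closure $\overline{X_0}$ is compact and metrizable. The identity map from it into strong $L^2$ is a pointwise limit of continuous maps, namely mollifications. Its points of continuity are therefore dense. At such a point $z$, \eqref{pert} and a diagonal argument give $D(z)=0$. Hence $z(y)\in K_y$ a.e. There are infinitely many such points, since by \eqref{pert} no point of $X_0$ is isolated.

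Finally, glue the solutions over all $\Omega$. The last equation of \eqref{lin} shows that each perturbation leaves $\int_{\mathcal Q}\tr S\,dx$ unchanged at every time. This passes to weak limits and gives \eqref{cube}.
\end{proof}

\subsection{Lemma for the overturning wave}
Fix $\zeta\in C_c^\infty((\frac14,\frac12))$ with $0\le\zeta\le1$ and $\zeta(\frac13)=1$. Let $H(\rho)=3(\rho^{1/3}-1)$ and $e_r=x/r$. For small $\ep,\mu>0$, the data are
\begin{equation}\label{data}
\rho_0=1+\frac{\ep\mu}{r^2}\pa_r\Big(r^2\zeta\sin\frac r\mu\Big),\qquad u_0=\big(H(\rho_0)-b(r)\big)e_r .
\end{equation}
Here $b(r)=O(\ep^2)$ is the mean over $\xi\in[0,2\pi]$ of $\rho H(\rho)$ at $\rho=1+\ep\zeta(r)\cos\xi$. We identify radial vector fields with their radial components.

\begin{lem}\label{lemB}
Let $\ep$ be small, $K=\ep^{-2}$, and $\mu<\mu_0(\ep)$. There is a radial subsolution $(\bar w,\bar S,\bar Q)$ on $[0,2K\mu]\times\R^3$, supported in $\frac15\le r\le\frac35$, with these properties.
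\begin{enumerate}
\item For small $t$, we have $\bar R=0$, and $\bar w$ is the smooth solution with data \eqref{data}. At all times $|\bar w|\le C\ep$.
\item $\int\bar\sigma\,dx=0$ and $\int\tr\bar S\,dx=3E$, where $E$ is constant and $C^{-1}\ep^2\le E\le C\ep^2$.
\item For $K\mu\le t\le2K\mu$,
\[
|\bar w|\le C\ep^2,\qquad \Big|\int_0^r\bar\sigma z^2dz\Big|+\Big|\int_r^\infty\bar m\,dz\Big|\le C_\ep\mu .
\]
\item $\bar R>0$ at some point $(t_1,x_0)$ with $K\mu<t_1<2K\mu$.
\end{enumerate}
The constant $C$ is absolute, and $C_\ep$ is independent of $\mu$.
\end{lem}

We let the wave overturn and sum over its sheets with alternating signs. For scalar laws, this sum is Brenier's transport-collapse operator \cite{Bre}.

\begin{proof}
\emph{Step 1 (The multivalued solution).}
Let $c=\rho^{1/3}$, $\lambda_\pm=u\pm c$ and $v_\pm=u\pm H(\rho)$. Smooth radial solutions satisfy $(\pa_t+\lambda_\pm\pa_r)v_\pm=\mp2cu/r$. For $r_*\in2\pi\mu\mathbb Z\cap[\frac18,1]$, write $t=\mu\tau$ and $r=r_*+\mu y$. In characteristic parameters $(\xi,\eta)$, as in \cite{CF}, the equations become
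\begin{equation}\label{char}
y_\eta=\lambda_+\tau_\eta,\quad y_\xi=\lambda_-\tau_\xi,\quad
\pa_\eta v_+=-\frac{2\mu cu}{r}\tau_\eta,\quad \pa_\xi v_-=\frac{2\mu cu}{r}\tau_\xi .
\end{equation}
On $\xi=\eta$ we prescribe $\tau=0$, $y=\xi$ and the data \eqref{data}. Together with \eqref{char}, these determine all first derivatives there.

Differentiate the first and third equations in $\xi$, and the others in $\eta$. Since $\lambda_+\ne\lambda_-$, we get an equivalent semilinear system $X_{\xi\eta}=\mathcal F(X,X_\xi,X_\eta)$ for $X=(\tau,y,v_+,v_-)$. The system and its data depend smoothly on $(r_*,\mu)$, regarded as independent parameters, up to $\mu=0$.

For $\mu=0$, the solution is the simple wave
\begin{gather*}
c=c(\xi)=(1+\ep\zeta(r_*)\cos\xi)^{1/3},\qquad v_-=-b(r_*),\qquad \tau=\frac1{2c(\xi)^2}\int_\xi^\eta c,\\
y=Y(\tau,\xi):=\xi+\tau\lambda(\xi),\qquad \lambda=4c-3-b(r_*).
\end{gather*}
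It is global, and $\tau_\eta=\frac12+O(\ep)$. Its state is $w=\Gamma(\lambda(\xi))$ for a smooth curve $\Gamma$ with
\begin{equation}\label{Gamma}
\Gamma(1)=O(\ep^2),\qquad \Gamma'(\lambda)=\tfrac34(1,1)+O(\ep).
\end{equation}
By smooth dependence on parameters for the semilinear system, \eqref{char} is solvable on $-20K\le\xi\le\eta\le20K$ for small $\mu$, uniformly in $r_*$. We may use $(\tau,\xi)$ as coordinates for $0\le\tau\le2K$ and $|\xi|\le10K$. In every $C^k$ norm,
\begin{equation}\label{close}
y(\tau,\xi)=Y(\tau,\xi)+O_\ep(\mu),\qquad w(\tau,\xi)=\Gamma(\lambda(\xi))+O_\ep(\mu).
\end{equation}
Also $y-\xi=\tau(1+O(\ep))$, because $y_\tau=\lambda_+$. By uniqueness, the solutions for different $r_*$ fit together. They are at rest outside $\frac15\le r\le\frac35$.

The function $Y$ is analytic and nonconstant in $\xi$. By compactness and \eqref{close}, for small $\mu$ some $\xi$-derivative of $y(\tau,\xi)$ of positive order is nonzero at each point. So $y(\tau,\cdot)$ has isolated critical points and finite level sets.

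\emph{Step 2 (Alternating sums).}
Let $y$ be a regular value of $y(\tau,\cdot)$. Let $\xi_1<\dots<\xi_{2k+1}$ be its preimages and $w_i$ the corresponding states. For a smooth function $g$ and any $\xi_-<\xi_1$, put
\begin{equation}\label{alt}
\bar g=\sum_i(-1)^{i-1}g(w_i)=g(w(\tau,\xi_-))+\int_{\{\xi>\xi_-,\ y(\tau,\xi)<y\}}\pa_\xi g(w)\,d\xi .
\end{equation}
Since level sets are finite, the last expression is continuous in $(\tau,y)$. We use it to define $\bar g$ everywhere, and take $(\bar w,\bar S,\bar Q)=(\bar w,\bar T,\bar G)$.

In polar coordinates, each of the three conservation laws has the form $\pa_\tau a+\pa_yb=f$, with $a,b,f$ functions of $(y,w)$. Where $y_\xi\ne0$, the parametrized solution is locally a classical one. Hence, in the variables $(\tau,\xi)$,
\[
\pa_\tau(ay_\xi)+\pa_\xi(b-ay_\tau)=fy_\xi .
\]
By density, this holds everywhere. Testing with $\psi(\tau,y(\tau,\xi))$ gives
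\[
\iint(a\psi_\tau+b\psi_y+f\psi)\,y_\xi\,d\xi\,d\tau=0 .
\]
The area formula turns this into the same law for the alternating sums. Thus \eqref{lin} holds.

\emph{Step 3 (Positivity).}
For two preimages $\xi_i<\xi_j$, \eqref{close} gives $\tau(\lambda(\xi_i)-\lambda(\xi_j))=(\xi_j-\xi_i)(1+O_\ep(\mu))$. With \eqref{Gamma},
\begin{equation}\label{diff}
w_i-w_j=\frac{\xi_j-\xi_i}{\tau}\Big(\frac34(1,1)+O(\ep)\Big),\qquad \frac{\xi_j-\xi_i}{\tau}=O(\ep).
\end{equation}
Let $A_j=\sum_{i\le j}(w_{2i-1}-w_{2i})$ and $B_j=w_{2j}-w_{2j+1}$. They have size $O(\ep)$, and their directions are within $O(\ep)$ of that of $(1,1)$. Telescoping gives
\[
\bar g-g(\bar w)=\sum_{j=1}^k\int_0^1\!\!\int_0^1g''(w_{2j+1}+sA_j+s'B_j)[A_j,B_j]\,ds\,ds' .
\]
Now $T''(0)[(1,1),(1,1)]=2e_r\otimes e_r+\frac23I$ is positive definite. So, with $d=\sum_j|A_j||B_j|$,
\[
\bar R\ge C^{-1}d\,I,\qquad |\bar R|+|\bar Q-G(\bar w)|\le Cd .
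\]
This proves \eqref{sub} at regular values, and everywhere by continuity. Assertion (1) follows, since there is only one sheet for small $\tau$.

For $r_*$ near $\frac13$ and $\tau=\frac32K$, we have $Y_\xi(\tau,\frac\pi2)\le1-\ep\tau/2<-1$. So some regular value has at least three preimages, which proves (4). Assertion (2) follows from \eqref{lin} and \eqref{data}.

\emph{Step 4 (Cancellation).}
Let $K\le\tau\le2K$. Choose $r_*$ so that $|y|\le2\pi$, and take $\xi_-=-5K$. As in \eqref{alt},
\[
\bar\xi:=\sum_i(-1)^{i-1}\xi_i=\xi_-+\big|\{\xi>\xi_-:y(\tau,\xi)<y\}\big| .
\]
Recall that $Y(\tau,\xi+2\pi)=Y(\tau,\xi)+2\pi$. For $\xi_0\in[\xi_-,\xi_-+2\pi)$, the number of $j\ge0$ with $y(\tau,\xi_0+2\pi j)<y$ is therefore $(y-Y(\tau,\xi_0))/2\pi+O(1)$. The mean of $\lambda$ is $1+O(\ep^2)$. Integrating in $\xi_0$, we find
\[
\frac{y-\bar\xi}{\tau}=1+O(\ep^2+\tau^{-1})=1+O(\ep^2).
\]
By \eqref{Gamma} and \eqref{close}, $w_1=\frac34(\frac{y-\xi_1}\tau-1)(1,1)+O(\ep^2)$. Hence \eqref{diff} yields
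\[
\bar w=w_1-\sum_jB_j=\frac34\Big(\frac{y-\bar\xi}\tau-1\Big)(1,1)+O(\ep^2)=O(\ep^2).
\]

The two integrals in (3) are $O(\mu)$ at $t=0$. For the first, this is clear from \eqref{data}. For the second, the choice of $b$ makes $\rho_0u_0$, up to $O(\mu)$, a smooth function of $(r,r/\mu)$ that is periodic with mean zero in $r/\mu$. By \eqref{lin}, both integrals have bounded time derivatives. As $t\le2K\mu$, (3) follows.
\end{proof}

\subsection{Lemma for the supersonic cloud}
Let $\theta_0(t,x)=t^{-3}\phi(x/t)$, and write $\pa=(\pa_t,\nabla)$.

\begin{lem}\label{lemC}
Under Assumption \ref{asum}, there are a radial function $U\in C^3([1,\infty)\times\R^3)$ and a continuous radial field $Q$, both supported in $r\le Vt$, with $U=\pa_tU=0$ at $t=1$. The function $\theta=\Box U$ is bounded and satisfies
\begin{gather}
\theta\ge\tfrac12\theta_0,\qquad \int\theta\,dx=1,\qquad \lim_{t\to\infty}\|\theta(t)-\theta_0(t)\|_{L^1}=0,\label{C1}\\
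|\pa^2U|^2\le C\theta,\qquad \tfrac32\pa_t\theta+\dv Q=0,\qquad |Q|\le C\theta .\label{C2}
\end{gather}
\end{lem}

\begin{rem}
The choice $\theta=\theta_0$ does not work. As in the planar averaging of \cite{Sid26}, \eqref{lin} gives
\[
\frac d{dt}\int_{x_1>t+q}(\sigma+m_1)\,dx=\int_{x_1=t+q}S_{11}\ge0 .
\]
So a positive stress necessarily emits sound. Near $r=t$ the square of this wave is of order $t^{-2}$, which exceeds $\theta_0$. We add a slowly widening shell of stress that dominates the wave and whose energy tends to zero.
\end{rem}

\begin{proof}
Put $\alpha=t-r$ and $\beta=t+r$. For radial $U$ we have $r\Box U=4\pa_\alpha\pa_\beta(rU)$.

\emph{Step 1 (The wave emitted by the cloud).}
Regard $\phi$ as an even function on $\R$, and set
\[
\Xi(z)=\int_z^\infty z'\phi(z')\,dz',\qquad B(z)=\int_0^z\frac{\Xi(1-z')-\Xi(1)}{2z'}\,dz' .
\]
The function $\Xi$ is even, of class $C^6$, smooth near $1$, and zero for $|z|\ge V$. Hence
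\begin{equation}\label{sym}
|B(z)|\le C\log(2+|z|),\qquad |B^{(j)}(z)|\le C(1+|z|)^{-j},\quad 1\le j\le6 .
\end{equation}
Let
\[
A_0=B(\alpha)-B(\beta)-B(\alpha/t)+B(\beta/t).
\]
Direct differentiation shows that $A_0/r$ solves $\Box U=\theta_0$ with zero data at $t=1$. In particular, it vanishes for $r\ge Vt$.

\emph{Step 2 (The shell).}
Take a smooth cutoff $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Take a smooth nondecreasing $\chi_*$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Choose $\kappa>0$ so that $|\alpha|\le2\kappa\beta$ implies $(t,x)\in\mathcal D:=\{t/2\le r\le V_1t\}$. For a large $s_*$, let
\[
s=\log\beta,\qquad \ell=s^{3/4},\qquad a=\chi_*(s/s_*)s^{1/8},\qquad M(\beta)=a\ell,\qquad y=\alpha/\ell .
\]
Extend $M$ by zero to $(-\infty,e^{s_*}]$. It satisfies \eqref{sym} uniformly in $s_*$. With $P(y)=\frac2\pi(1+y^2)^{-2}$ and $\mathcal P(y)=\int_{-\infty}^yP$, define
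\begin{align*}
A_1&=M(\beta)\Big[\mathbf 1_{\alpha>0}+\chi\Big(\frac\alpha{\kappa\beta}\Big)\big(\mathcal P(y)-\mathbf 1_{\alpha>0}\big)\Big]-M(\alpha),\\
A_2&=-\chi_*\Big(\frac s{2s_*}\Big)\chi(y)\,(B-M)(\alpha).
\end{align*}
Both vanish for $s\le s_*$ and for $r\ge V_1t$. For $r\le t/2$ we have $A_1+A_2=M(\beta)-M(\alpha)$, so $(A_1+A_2)/r$ is smooth on the axis. Thus $\theta_1=\Box((A_1+A_2)/r)$ is supported in $\mathcal D\cap\{s\ge s_*\}$. In this step the constants are independent of $s_*$.

For $|\alpha|\le\kappa\beta$, with $a'$ and $\ell'$ denoting $\beta$-derivatives,
\[
\pa_\alpha\pa_\beta A_1=\Sigma:=a'P(y)-a\frac{\ell'}\ell\,yP'(y),\qquad 0\le\Sigma\le\frac{C}{\beta}s^{-7/8}P(y).
\]
Moreover, $\Sigma\ge\frac1{8\beta}s^{-7/8}P(y)$ when $s\ge2s_*$. For $\kappa\beta\le|\alpha|\le2\kappa\beta$, the decay of $P$ gives
\[
|\pa_\alpha\pa_\beta A_1|\le CM\ell^3\beta^{-5}\le C\beta^{-4}.
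\]
By \eqref{sym}, $\pa_\alpha A_2=O(1)$. Differentiating its factors in $\beta$ gains $(\beta s)^{-1}$. Hence
\[
|\pa_\alpha\pa_\beta A_2|\le\frac C{\beta s}\mathbf 1_{\{|y|\le2,\ s\ge2s_*\}}\le Cs_*^{-1/8}\Sigma .
\]
One more $\beta$-derivative gains $C/\beta$ in each of the upper bounds for $\pa_\alpha\pa_\beta A_i$. So $|\theta_1|+t|\pa_\beta\theta_1|\le C(t^{-2}s^{-7/8}P(y)+t^{-5})$, and
\begin{equation}\label{th1}
\int\big(|\theta_1|+t|\pa_\beta\theta_1|\big)dx\le C\delta(t),\qquad \delta(t)=(s_*+\log t)^{-1/8}.
\end{equation}

Let $b(t)=\int r^{-1}(A_1+A_2)\,dx$. Then $b''=\int\theta_1dx$ and $b'''=8\pi\int\pa_\beta(r^2\theta_1)\,dr$. Since $b$ vanishes near $t=1$, \eqref{th1} gives $|b^{(j)}|\le C\delta t^{2-j}$ for $j\le3$. Fix a smooth radial $\varphi$ supported in $\frac12\le|x|\le1$, with $\int\varphi\,dx=1$. Set
\[
U_3=b(t)t^{-3}\varphi(x/t),\qquad U=\frac{A_0+A_1+A_2}r-U_3 .
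\]
Then $|\pa^jU_3|\le C\delta t^{-1-j}$ for $j\le3$. The difference $\theta'=\theta-\theta_0=\theta_1-\Box U_3$ is supported in $\mathcal D$ and has mean zero. As $\theta_0\ge C^{-1}t^{-3}$ on $\mathcal D$, we can fix $s_*$ so large that
\begin{equation}\label{low}
\theta\ge\frac12\theta_0+\frac{2\Sigma}r\mathbf 1_{\{|\alpha|\le\kappa\beta\}} .
\end{equation}
This proves \eqref{C1}.

\emph{Step 3 (The amplitude).}
For $r\ge V_1t$ we have $U=A_0/r$, and $|\pa^6A_0|\le Ct^{-6}$ by \eqref{sym}. Taylor's formula at $r=Vt$ gives $|\pa^2U|\le Ct^{-3}(V-r/t)_+^4$. So $|\pa^2U|^2\le C\theta_0$ there.

For $r\le V_1t$ we have $\theta\ge C^{-1}t^{-3}$, and it suffices to consider large $t$. If $|\alpha|\ge\kappa\beta$, then $|\pa^2U|\le Ct^{-3}\log t$, which is enough. Near the axis, this bound uses \eqref{sym} and the identity
\[
r^{-1}\big(f(t+r)-f(t-r)\big)=\int_{-1}^1f'(t+\lambda r)\,d\lambda .
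\]
If $|\alpha|\le\kappa\beta$, then
\[
A:=rU=M(\beta)\mathcal P(y)+(1-\chi(y))(B-M)(\alpha)-B(\beta)-B(\alpha/t)+B(\beta/t)-rU_3 .
\]
It follows that
\[
|\pa_\alpha^2A|\le Cs^{-5/8}(1+y^2)^{-1}+Ct^{-2},\qquad |A|+|\pa A|+t|\pa_\beta\pa A|\le Cs .
\]
Therefore $|\pa^2U|^2\le C(t^{-2}s^{-5/4}P(y)+t^{-4}s^2)\le C\theta$, by \eqref{low}.

\emph{Step 4 (The flux).}
Set
\[
Q=\frac32\Big(\theta_0\frac xt+(\theta'+q)e_r\Big),\qquad q=-\frac1{r^2}\int_0^r(\pa_t+\pa_z)(z^2\theta')\,dz .
\]
Then $\frac32\pa_t\theta+\dv Q=0$. Since $\theta'$ has mean zero, $q$ is supported in $\mathcal D$. By \eqref{th1} and the bounds for $U_3$, $|q|\le Ct^{-3}$. Finally $|\theta'|\le\theta+\theta_0\le3\theta$, so $|Q|\le C\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}
We join the overturned wave to the cloud, obtain a global subsolution, and apply Lemma \ref{lemA}. Let $U^*,\theta^*,Q^*$ be given by Lemma \ref{lemC}. Let $C_*$ be twice a constant for which
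\begin{equation}\label{star}
|\pa^2U^*|^2\le C_*\theta^*,\qquad |\pa^2U^*|\le C_*,\qquad C_*\theta^*\ge t^{-3}\ \text{ for }r\le t .
\end{equation}
We choose $\ep$ and then $\mu$ small, depending only on $C_*$ and $V_1$. Below, $C$ depends only on $C_*$ and $V_1$, and $C_\ep$ also on $\ep$. The constants $c',C'>0$ may depend on all parameters already fixed, but not on $(t,x)$.

Apply Lemma \ref{lemB}. Choose $0<\nu<\frac1{10}$ such that $t_1+2\nu<2K\mu<1$ and $\bar R\ge c'I$ for $t_1\le t\le t_1+2\nu$, $|x-x_0|\le\nu$. Put $J=[t_1+\nu,t_1+2\nu]$.

\emph{Step 1 (Switching at one instant).}
Fix $s\in J$ and write $t'=1+t-s$. Let $F$ be the radial solution of $\Box F=0$ with $w[F]=\bar w$ at $t=s$, whose data vanish for $r\ge\frac35$. It exists because $\int\bar\sigma\,dx=0$. Apply d'Alembert's formula to $rF$ and use Lemma \ref{lemB}(3). For $1\le t'\le\frac98$, the function $F$ is $C^2$, vanishes for $r\ge\frac34$, is independent of $x$ for $r\le\frac1{20}$, and satisfies
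\[
|F|+|\pa F|\le C_\ep\mu,\qquad |\pa^2F|\le C\ep^2 .
\]
The function $f(t')=\int F\,dx$ is affine, with coefficients $O_\ep(\mu)$.

Take a cutoff $\chi_1(t')$, equal to $1$ near $t'=1$ and to $0$ for $t'\ge\frac98$. With $\varphi$ as in Lemma \ref{lemC}, put
\[
Z=\chi_1F+(1-\chi_1)f(t')\,t'^{-3}\varphi(x/t').
\]
Then $Z$ is supported in $r\le t'$, $\int\Box Z\,dx=f''=0$, and
\[
|w[Z]|\le C\ep^2t'^{-4},\qquad |\Box Z|\le C_\ep\mu\,t'^{-4},\qquad |\pa_t\Box Z|\le C't'^{-5}.
\]
For $t<s$, let $(w_s,S_s,Q_s)=(\bar w,\bar S,\bar Q)$. For $t\ge s$, evaluate the starred quantities at time $t'$ and let
\begin{gather*}
w_s=w[EU^*+Z],\qquad S_s=\theta_sI,\qquad \theta_s=E\theta^*+\Box Z,\\
Q_s=EQ^*-\tfrac32\mathcal J\pa_t\Box Z .
\end{gather*}
Since $E$ is comparable to $\ep^2$, \eqref{star} and \eqref{C2} give, for $t\ge s$,
\begin{equation}\label{dom}
\theta_s\ge\tfrac12E\theta^*,\qquad |w_s|\le C\ep^2,\qquad |w_s|^2\le C\ep^2\theta_s,\qquad |Q_s|\le C'\theta_s .
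\end{equation}
In particular, $S_s-T(w_s)\ge\frac12\theta_sI$.

The state $w_s$ is continuous across $t=s$, so the first two equations of \eqref{lin} hold for all $t$. The third fails only through the jump of $\tr S_s$ at $t=s$, which is
\[
j_s=3E\theta^*(1,\cdot)-\tr\bar S(s,\cdot).
\]
This function has mean zero, by Lemma \ref{lemB}(2).

\emph{Step 2 (Averaging over the instant).}
Take a smooth $h\ge0$ supported in $J$, with $\int h=1$, and set
\[
(w,S)=\int h(s)(w_s,S_s)\,ds,\qquad Q=\int h(s)Q_s\,ds-\tfrac12h(t)\mathcal Jj_t .
\]
These fields are bounded and continuous, they solve \eqref{lin}, and $|w|\le C\ep$. The convexity of $T$ gives
\[
R\ge\int h(s)\big(S_s-T(w_s)\big)ds\ge0 .
\]
Before $J$, the fields are those of Lemma \ref{lemB}, so \eqref{sub} holds. After $J$, we have $S=\theta I$ with $|w|^2\le C\ep^2\theta$ and $|Q|\le C'\theta$, by \eqref{dom}. So \eqref{sub} holds again, and $R>0$ for $r<Vt$. During $J$, all fields vanish for $r\ge2V$, but \eqref{sub} may fail. Note also that $R>0$ whenever $t\ge t_1$ and $|x-x_0|\le\nu$.

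\emph{Step 3 (Restoring \eqref{sub} during $J$).}
We spread a small positive stress from $x_0$ before the switch begins. Put $y=x-x_0$. Choose a smooth $\varrho$ on $[t_1,\infty)$ with
\[
\varrho(t_1)=0,\qquad \varrho'\ge V_1,\qquad \varrho(t_1+\nu)=2V+2,\qquad \varrho'=V_1\ \text{ after }J .
\]
Since $V_1<V$, there is $t_2>t_1+2\nu$ such that $|y|\le\varrho(t)$ implies $r<Vt$ for $t\ge t_2$.

Let $q=(\varrho^2-|y|^2)_+$ and $\Psi=q^N$, with $\Psi=0$ for $t\le t_1$. For $N$ large and $t_1\le t\le t_2$,
\begin{align*}
\Box\Psi&=4N(N-1)q^{N-2}(\varrho^2\varrho'^2-|y|^2)+Nq^{N-1}\big((\varrho^2)''+6\big)\\
&\ge2N(N-1)q^{N-2}\varrho^2(\varrho'^2-1),\\
|w[\Psi]|&\le N(N-1)q^{N-2}\varrho^2(10+4\varrho').
\end{align*}
Hence $|w[\Psi]|\le C\,\Box\Psi$, where $C$ depends only on $V_1$.

Take a smooth radial $\varphi_1(y)$ supported in $|y|<\nu$, with integral one. Take a cutoff $\chi_2(t)$, equal to $1$ for $t\le t_2$ and to $0$ for $t\ge t_2+1$. Define
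\[
W=\chi_2\Big(\Psi-\varphi_1\int\Psi\,dx\Big),\qquad
(w_1,S_1,Q_1)=\big(w[W],\ (\Box W)I,\ -\tfrac32\mathcal J\pa_t\Box W\big),
\]
where $\mathcal J$ is now centred at $x_0$. As $W$ has mean zero, this is a compactly supported continuous solution of \eqref{lin}. We claim that
\[
(w_\delta,S_\delta,Q_\delta)=(w,S,Q)+\delta(w_1,S_1,Q_1)
\]
is a subsolution for small $\delta>0$.

On the compact set
\[
\mathcal K=\{t_1\le t\le t_2,\ |y|\le\nu\}\cup\{t_2\le t\le t_2+1,\ |y|\le\varrho(t)\}
\]
we have $R\ge c'I$. So \eqref{sub} holds on $\mathcal K$ for small $\delta$.

Outside $\mathcal K$, the perturbation vanishes unless $t_1\le t\le t_2$ and $\nu<|y|<\varrho(t)$. There $W=\Psi$, so $|w_1|\le C\,\Box W$. Also $|\pa_t\Box\Psi|\le C'q^{N-3}$, and the second formula for $\mathcal J$ gives $|Q_1|\le C'q^{N-2}\le C'\Box W$. Moreover,
\[
|T(w_\delta)-T(w)|+|G(w_\delta)-G(w)|\le C(\ep+\delta|w_1|)\,\delta|w_1|\le\tfrac12\delta\,\Box W .
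\]
Consequently, outside $\mathcal K$,
\begin{gather*}
R_\delta\ge R+\tfrac12\delta(\Box W)I,\\
|R_\delta|+|Q_\delta-G(w_\delta)|\le|R|+|Q-G(w)|+C'\delta\,\Box W .
\end{gather*}
For $t\notin J$, this proves \eqref{sub}. For $t\in J$, the quantity $|R|+|Q-G(w)|$ is bounded and vanishes for $r\ge2V$. For $r\le2V$ we have $|y|\le\varrho-1$, so $\Box W\ge c'$ outside $\mathcal K$. This proves the claim.

\subsection{Prescribed energy distribution}
Apply Lemma \ref{lemA} to $(w_\delta,S_\delta,Q_\delta)$. Near $t=0$, the resulting solutions $\tilde w$ coincide with the smooth solution with data \eqref{data}. They are therefore conservative entropy solutions, and their data have size at most $C\ep$.

For $t>t_2+1$, we have $\frac12\tr S_\delta=\frac32\int h(s)\theta_s\,ds$. This is positive for $r<Vt$, and the subsolution vanishes for $r\ge V(1+t)$. By \eqref{cube},
\[
Vt-\sqrt3\le L(t)\le V(1+t)
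\]
for a.e.\ such $t$, which is \eqref{main1}.

By \eqref{C1} and the bound for $\Box Z$, $\|\theta_s-E\theta_0(t')\|_{L^1}\to0$ uniformly in $s$. The oscillation of $\psi(x/t)$ on the unit cubes that meet the support tends to zero. So \eqref{cube} gives
\[
\int e(\tilde w)\,\psi(x/t)\,dx\longrightarrow\frac32E\int\phi\psi\,dx .
\]
Since $\frac32E=\int e(\tilde w(0,x))\,dx$, this is \eqref{main2}. Theorem \ref{thm1} is proved. \qed

\subsection{One datum, all speeds}
Let $V'>V$, and let $(U^{**},Q^{**})$ be given by Lemma \ref{lemC} for the speed $V'$ and any admissible profile. Replace $(U^*,Q^*)$ by
\[
(1-\eta)(U^*,Q^*)+\eta(U^{**},Q^{**}).
\]
The new source has integral one, dominates the new flux, is positive for $r<V't$, and vanishes for $r\ge V't$. We chose $C_*$ with a factor two to spare. So, for small $\eta>0$, the new potential satisfies \eqref{star} with the same $C_*$.

Steps 1--3 now apply with the same $\ep$, $\mu$ and $V_1$, and with $V'$ in place of $V$ elsewhere. The data \eqref{data} are unchanged. As above, Lemma \ref{lemA} gives infinitely many conservative entropy solutions with $L(t)=V't+O(1)$. Theorem \ref{thm2} is proved. \qed

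\end{document}
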